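\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\DA}{\boldsymbol D_{\boldsymbol A}}
\newcommand{\bsb}{\boldsymbol b}
\newcommand{\bsF}{\boldsymbol F}
\newcommand{\bsH}{\boldsymbol H}
\newcommand{\bsR}{\boldsymbol R}
\newcommand{\bsT}{\boldsymbol T}
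\newcommand{\bsW}{\boldsymbol W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Witten index and scattering matrix]
{The Witten index, spectral flow and the scattering matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robbin and Salamon \cite{RS95} proved that the Fredholm index of $\DA=d/dt+A(t)$ is the spectral flow of the self-adjoint path $A(t)$. If zero lies in the essential spectrum of the asymptotes $A_\pm$, neither side is defined. In \cite{CLPS} they were replaced by two real numbers, the Witten index and a value of the spectral shift function. In this paper we prove an index theorem in that situation. We use a limiting absorption condition which, in the setting of \cite{CLPS}, holds at almost every energy. We show that $d/dt+A(t)$ is Fredholm from $C_0$ to $L^1$ exactly when $-1$ is not an eigenvalue of the scattering matrix $S$ of the asymptotes. Its index is then a spectral flow, and the Witten index equals this index minus $(2\pi i)^{-1}\tr\Log S$. For massless Dirac operators in $\R^d$, $d\geq2$, we prove without any spectral assumption that the Witten index exists and lies in $\frac12\Z$. It equals $\dim\ker\DA-\dim\ker\DA^*$ when $A_+$ has no zero modes. For potentials of size $O(|x|^{-2})$ it is the spectral flow of a path of Dirac operators on the sphere $S^d$.
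\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and background}

Let $\{A(t)\}_{t\in\R}$ be a path of self-adjoint operators in a separable Hilbert space $\cH$, with asymptotes $A_\pm$ at $t=\pm\infty$, and let
$$\DA=\frac{d}{dt}+A(t)$$
act in $L^2(\R;\cH)$. For invertible asymptotes, $\DA$ is Fredholm and its index is the spectral flow of the path. This principle goes back to Atiyah, Patodi and Singer \cite{APS}. Abstract versions were proved in \cite{RS95} for discrete spectrum, and in \cite{Pu08,GLMST} for trace class and relatively trace class perturbations. Invertibility is necessary for the Fredholm property \cite[Theorem 3.3]{CLPS}. It already fails for the massless Dirac operator in $\R^d$, whose spectrum is the real line.

The usual substitute for the index is the Witten index \cite{BGGSS,GS88},
$$W_s(\DA)=\lim_{t\to\infty}\tr\big(e^{-t\DA^*\DA}-e^{-t\DA\DA^*}\big).$$
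For a class of paths which includes Dirac operators in every dimension, Carey, Levitina, Potapov and Sukochev \cite{CLPS} proved the principal trace formula
\begin{equation}\label{ptf}
\tr\big(e^{-t\DA^*\DA}-e^{-t\DA\DA^*}\big)
=\Big(\frac t\pi\Big)^{1/2}\int_0^1\tr\big(e^{-\frac t2(A_-+sB_+)^2}B_+e^{-\frac t2(A_-+sB_+)^2}\big)\,ds,
\end{equation}
where $B_+=A_+-A_-$. They deduced that $W_s(\DA)$ is the mean of the one-sided Lebesgue values at zero of the spectral shift function $\xi(\cdot\,;A_+,A_-)$, provided these exist. Their existence for massless Dirac operators, with sufficiently regular potentials of size $O(|x|^{-d-1-\eps})$, is the subject of the memoir \cite{CGLNSZ}. F\"urst and Kevo \cite{FK} have recently extended \eqref{ptf} to unbounded perturbations. There, following \cite{CL}, a generalised spectral flow is introduced whose equality with $W_s(\DA)$ is a direct consequence of the trace formula.

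These results identify one regularised trace with another. They do not say how the Witten index is related to the solutions of $\DA u=0$, nor what its value is in the main example. For $-i\,d/dx+V$ on the line it is $(2\pi)^{-1}\int V$ \cite{CGLPSZ}, so every real number occurs. F\"urst \cite{Fu} found the same range for Callias type operators built on this one-dimensional model. We know of no evaluation for general potentials when $A_-$ is the massless Dirac operator in $\R^d$, $d\geq2$.

\subsection{An overview of the results}

We write $A(t)=A_-+G^*b(t)G$ with bounded operators $G$ and $b(t)$, where $b(t)$ runs from $0$ to $b_+$. Roughly speaking, zero is called a \emph{regular point} if the sandwiched resolvents $G(A_\pm-i\eps)^{-1}G^*$ converge as $\eps\downarrow0$ (see Definition \ref{def_reg}). Every path considered in \cite{CLPS} has such a factorisation, and zero is a regular point of $A(t)-\lambda$ for almost every $\lambda$. At a regular point the scattering matrix $S$ of the pair $(A_+,A_-)$ at energy zero is defined.

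We regard $d/dt+A(t)$ as a closed operator $\sD$ from $C_0(\R;\cH)$ to $L^1(\R;\cH)$. Its kernel consists of the solutions which vanish at $t=\pm\infty$. Our main result, Theorem \ref{thm_main}, states that at a regular point $\sD$ is Fredholm if and only if $-1\notin\sigma(S)$, and that in this case
\begin{equation}\label{main}
W_s(\DA)=\ind(\sD)-\frac1{2\pi i}\tr\Log S,\qquad \ind(\sD)=\sfl\{\widehat A(t)\}_{t\in\R}.
\end{equation}
Here $\Log$ is the principal logarithm. The operators $\widehat A(t)=X^{-1}+b(t)$ act in the closure of the range of $X=\Re G(A_--i0)^{-1}G^*$. They have compact resolvent, so their spectral flow is the classical one. Thus the Robbin--Salamon theorem persists inside the continuous spectrum. The Witten index differs from a Fredholm index exactly by the scattering phases at zero.

Our second result concerns operators $A_-$ whose local density of states vanishes at zero sufficiently fast. The phases then disappear, and $A_+$ may have arbitrary eigenfunctions and resonances at zero. We prove in Theorem \ref{thm_quant} that $W_s(\DA)$ exists and equals $\sfl\{\widehat A(t)\}$, where zero modes of the endpoint count one half. If there are none, then
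\begin{equation}\label{L2}
W_s(\DA)=\dim\ker\DA-\dim\ker\DA^*,
\end{equation}
although $\DA$ need not have closed range. This applies to $A(t)=D+\theta(t)V$, where $D$ is the massless Dirac operator in $\R^d$, $d\geq 2$, for every potential admitted in \cite{CLPS}. If moreover $V=O(|x|^{-2})$, then
\begin{equation}\label{sphere}
W_s(\DA)=\sfl\Big\{D_{S^d}+s\,\frac{1+|x|^2}2\,V\Big\}_{s\in[0,1]}.
\end{equation}
In contrast with the line, the set of values of the Witten index is exactly $\frac12\Z$ in each dimension $d\geq2$. The quantisation theorem also holds on complete non-parabolic spin manifolds of non-negative scalar curvature.

The closest earlier work is due to Pushnitski \cite{Pu10,Pu11}. Under smoothness assumptions on an interval of energies, he showed that the spectral projections of $A_\pm$ form a Fredholm pair if and only if $-1\notin\sigma(S)$, and he expressed the index of the pair through $X$. That index turns out to coincide with $\ind(\sD)$. The expression of $\xi(\lambda)$, for almost every $\lambda$, through the boundary values of the sandwiched resolvent and the eigenvalues of the scattering matrix is due to Gesztesy--Makarov \cite{GM} and Pushnitski \cite{Pu01}. Part (i) of Theorem \ref{thm_main} is a pointwise version of it for the Witten index. A different integer inside the essential spectrum is Azamov's resonance index \cite{Az}. Scattering phases at zero also occur in M\"uller's index theorem for manifolds with corners \cite{Mu}. To our knowledge the Fredholm theorem for $\sD$, its relation \eqref{main} to the Witten index, the quantisation theorem and the formulas \eqref{L2} and \eqref{sphere} are new.

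\subsection{Summary of the exposition}

Section \ref{s_prelim} contains preliminaries, and Section \ref{s_setting} the hypotheses. In Section \ref{s_fred} we reduce $\sD$ to a Wiener--Hopf operator whose symbol jumps at frequency zero. In Section \ref{s_index} we compute the winding number of this symbol. The continuous part gives the Witten index and the jump gives the scattering phases, which proves \eqref{main}. Section \ref{s_quant} treats quantisation, and Section \ref{s_ex} the Dirac operators.

\section{Preliminaries}\label{s_prelim}

In this section we fix notation and record three tools: Krein's formula, spectral flow, and Wiener--Hopf operators.

Throughout, $\cH$ and $\cK$ are separable Hilbert spaces. The Schatten ideals are denoted by $\cL_q$ and their norms by $\|\cdot\|_q$, while $\|\cdot\|_{L^q}$ is a norm in a function space. By $p_n$ we denote an increasing sequence of finite rank projections in $\cK$ converging strongly to $1$. If $C_n\to C$ strongly and $Z$ is compact (respectively, $Z\in\cL_q$), then $C_nZ\to CZ$ in norm (respectively, in $\cL_q$), uniformly for $Z$ in a compact set. We use this without comment.

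\begin{lemma}\label{lem_krein}
Let $A$ be self-adjoint in $\cH$, let $G\in\cB(\cH,\cK)$ and let $c=c^*$ have finite rank. Let $\alpha(\eps)$, $\eps>0$, be the continuous argument of $\det(1+cG(A-i\eps)^{-1}G^*)$ with $\alpha(\infty)=0$. If $\alpha(0+)$ exists, then
$$\lim_{t\to\infty}\tfrac12\tr\big(\erf(t^{1/2}(A+G^*cG))-\erf(t^{1/2}A)\big)=\alpha(0+)/\pi.$$
\end{lemma}
\begin{proof}
By Krein's theorem \cite[Chapter 8]{Ya}, the spectral shift function $\xi$ of the pair is bounded, $\alpha(\eps)=\int\eps(\nu^2+\eps^2)^{-1}\xi(\nu)\,d\nu$, and the expression under the limit is $(t/\pi)^{1/2}\int e^{-t\nu^2}\xi(\nu)\,d\nu$. Let $\xi_0$ be a weak$^*$ limit point in $L^\infty(\R)$ of $\xi(\eps\,\cdot)$ as $\eps\downarrow0$. Then $\int y(\nu^2+y^2)^{-1}\xi_0(\nu)\,d\nu=\alpha(0+)$ for all $y>0$. By uniqueness for the Stieltjes transform, the even part of $\xi_0$ is the constant $\alpha(0+)/\pi$. It remains to test against $\pi^{-1/2}e^{-\nu^2}$.
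\end{proof}

Let $L$ be self-adjoint with compact resolvent and let $C=C^*$ be bounded. Label the eigenvalues of $L+sC$, in increasing order, by continuous functions $\lambda_j(s)$. With $\sgn0=0$, we set
$$\sfl\{L+sC\}_{s\in[0,1]}=\tfrac12\sum_j\big(\sgn\lambda_j(1)-\sgn\lambda_j(0)\big).$$
For invertible endpoints this is the usual spectral flow. It is additive, and its value is the same along any bounded strongly continuous path of perturbations of $L$ with the same endpoints.

Next let $a$ be a norm continuous function on $\R\setminus\{0\}$ with values in the compact operators on $\cK$. Suppose that it has limits $a(0\pm)$ and vanishes at infinity. We use the Fourier transform $\hat\varphi(\tau)=\int e^{i\tau t}\varphi(t)\,dt$, and write $\bsW(a)$ for the compression to $L^2(\R_+;\cK)$ of the Fourier multiplier with symbol $a$. Let $\Gamma$ be the oriented circle obtained from $\R\cup\{\infty\}$ by cutting at $0$ and inserting a segment from $0-$ to $0+$. We extend $a$ to a function $a^\sharp$ on $\Gamma$ which is affine on the segment.

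\begin{proposition}\label{prop_WH}
The following are equivalent: $1+\bsW(a)$ is Fredholm; it has closed range and finite-dimensional kernel; $1+a^\sharp$ is invertible at each point of $\Gamma$. If they hold and $a=pa$ for a finite rank projection $p$, then $\ind(1+\bsW(a))$ is minus the winding number of $\det(1+a^\sharp)$.
\end{proposition}
\begin{proof}
For $\dim\cK<\infty$ this is the theorem of Gohberg and Krupnik \cite{GK}, \cite[Chapters 4 and 9]{BS}. They also show that the unital $C^*$-algebra $\mathcal T$ generated by the scalar operators $\bsW(a)$ contains the compact operators, and that $\bsW(a)\mapsto a^\sharp$ identifies the quotient with $C(\Gamma)$. In general $p_nap_n\to a$ uniformly. So $\bsW(a)\in\mathcal T\otimes\mathfrak K$, where $\mathfrak K$ is the algebra of compact operators on $\cK$, and the image of $\mathcal T\otimes\mathfrak K$ in the Calkin algebra is $C(\Gamma;\mathfrak K)$. Invertibility and left invertibility do not depend on the ambient $C^*$-algebra, and a left invertible element of $1+\mathfrak K$ is invertible. This proves the equivalence. If $a=pa$, then $1+\bsW(a)$ is triangular and has the index of $1+\bsW(pap)$.
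\end{proof}

\section{The setting for the index theorem}\label{s_setting}

We now state our assumptions, compare them with those of \cite{CLPS}, and define the terms of \eqref{main}.

\begin{hypothesis}\label{hyp}
Let $A_-$ be self-adjoint in $\cH$, with spectral measure $E$, and let $A(t)=A_-+G^*b(t)G$, where:
\begin{enumerate}
\item $G\in\cB(\cH,\cK)$ and $G(A_-+i)^{-N}\in\cL_2$ for some $N\in\mathbb N$;
\item $\{b(t)\}_{t\in\R}$ is a bounded, strongly continuous family of self-adjoint operators on $\cK$, with strong limits $b_-=0$ and $b_+$ at $-\infty$ and $+\infty$;
\item the principal trace formula \eqref{ptf} holds for all $t>0$, with $B_+=G^*b_+G$.
\end{enumerate}
\end{hypothesis}

By \cite[Theorem 6.4]{CLPS}, formula \eqref{ptf} holds under \cite[Hypothesis 5.1]{CLPS}, which is the following. The family $B(t)=A(t)-A_-$ is norm $C^1$, $B(-\infty)=0$, $\|B'(\cdot)\|\in L^1\cap L^\infty$, and $\int\|B'(t)(A_-+i)^{-p-1}\|_1dt<\infty$ for some integer $p\geq0$. Further, with $\bsH_0=-d^2/dt^2+A_-^2$ and $m=\lceil p/2\rceil$, the operator $B'(\cdot)(\bsH_0+1)^{-m-1}$ is trace class, and $B(\cdot)$, $B'(\cdot)$ have bounded iterated commutators with $(\bsH_0+1)^{1/2}$ up to order $2m-1$.

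\begin{proposition}\label{prop_fact}
If $A(t)$ satisfies \cite[Hypothesis 5.1]{CLPS}, then $A(t)-\lambda$ satisfies Hypothesis \ref{hyp} for every $\lambda\in\R$, with $G$ and $b(t)$ independent of $\lambda$.
\end{proposition}
\begin{proof}
For an interval $I$ put $B_I=\int_IB'(t)\,dt$ and $M_I=\int_I|B'(t)|\,dt$. Let $G=M_\R^{1/2}$ and $\cK=\overline{\ran G}$. By polar decomposition of $B'(t)$ we have $M_\R(A_-+i)^{-p-1}\in\cL_1$, which gives (i) with $N=p+1$.

Since $\pm B_I\leq M_I\leq M_\R$, we can write $B_I=G^*b_IG$ and $M_I=G^*m_IG$ with $\pm b_I\leq m_I\leq1$. In particular $\|b_I\varphi\|^2\leq\langle m_I\varphi,\varphi\rangle$. If $I$ shrinks to a point or recedes to infinity, then $\|M_I\|\to0$, so $m_I\to0$ weakly and $b_I\to0$ strongly. Hence $b(t)=b_{(-\infty,t)}$ satisfies (ii).

Replacing $A_-$ by $A_--\lambda$ changes $(\bsH_0+1)^{1/2}$ by a bounded operator which commutes with it. So \cite[Hypothesis 5.1]{CLPS} is preserved, and (iii) holds for each $\lambda$.
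\end{proof}

From now on we assume Hypothesis \ref{hyp}(i), and $c,c',\dots$ denote bounded self-adjoint operators on $\cK$. We put
$$A_c=A_-+G^*cG,\qquad T_c(z)=G(A_c-z)^{-1}G^*,\qquad T=T_0,$$
so that $A_+=A_{b_+}$. Interpolation gives $G(A_-+i)^{-j}\in\cL_{2N/j}$ for $1\leq j\leq N$, so $T(z)$ is compact. For $z\notin\R$ the resolvent identity gives
\begin{equation}\label{res}
(1+T(z)c)^{-1}=1-T_c(z)c,\qquad G(A_c-z)^{-1}=(1+T(z)c)^{-1}G(A_--z)^{-1}.
\end{equation}

\begin{lemma}\label{lem_HS}
The operator $G(A_c+i)^{-N}$ lies in $\cL_2$, and its norm there is bounded when $\|c\|$ is. If $c_n\to c$ strongly, then $G(A_{c_n}+i)^{-N}\to G(A_c+i)^{-N}$ in $\cL_2$.
\end{lemma}
\begin{proof}
With $R_c=(A_c+i)^{-1}$ we have $R_0^j-R_c^j=\sum_{k=1}^jR_0^kG^*cGR_c^{j+1-k}$, and so
$$(1+T(-i)c)\,GR_c^j=GR_0^j-\sum_{k=2}^j(GR_0^k)\,G^*c\,(GR_c^{j+1-k}).$$
By \eqref{res}, $\|(1+T(-i)c)^{-1}\|\leq1+\|G\|^2\|c\|$. Also $T(-i)c_n\to T(-i)c$ in norm. Induction on $j\leq N$ and H\"older's inequality now give both assertions for $GR_c^j$ in $\cL_{2N/j}$.
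\end{proof}

For $t>0$ we may therefore define
$$\omega_t(c,c')=\Big(\frac t\pi\Big)^{1/2}\int_0^1\tr\big((c-c')\,Ge^{-tA^2_{c'+s(c-c')}}G^*\big)\,ds.$$
The right-hand side of \eqref{ptf} is $\omega_t(b_+,0)$. If $c-c'$ has finite rank, the Birman--Solomyak formula (see \cite{Si}) gives
\begin{equation}\label{erf}
\omega_t(c,c')=\tfrac12\tr\big(\erf(t^{1/2}A_c)-\erf(t^{1/2}A_{c'})\big).
\end{equation}
Consequently
\begin{equation}\label{add}
\omega_t(c,0)=\omega_t(c,c')+\omega_t(c',0)
\end{equation}
when $c$ and $c'$ have finite rank. Applying this to $p_ncp_n$ and $p_nc'p_n$, and using Lemma \ref{lem_HS}, strong resolvent convergence and dominated convergence, we obtain \eqref{add} for all $c,c'$.

\begin{definition}\label{def_reg}
We say that limiting absorption holds at zero if $\ker A_-=0$, the norm limit $T(i0)=\lim_{\eps\downarrow0}T(i\eps)$ exists, and $\eps^{-1}GE([-\eps,\eps])G^*$ converges in $\cL_1$ as $\eps\downarrow0$. We then write $T(i0)=X+iY$ with $X,Y$ self-adjoint. If in addition $1+b_+T(i0)$ is invertible, we call zero a regular point.
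\end{definition}

Integration by parts in the spectral integral, as in Fatou's theorem, shows that under limiting absorption $0\leq Y\in\cL_1$ and
\begin{equation}\label{U}
U_\eps U_\eps^*\to Y\ \text{ in }\cL_1,\qquad\text{where }U_\eps=\eps^{1/2}G(A_--i\eps)^{-1}E([-1,1]).
\end{equation}

\begin{proposition}\label{prop_ae}
Zero is a regular point of $A(t)-\lambda$ for almost every $\lambda\in\R$.
\end{proposition}
\begin{proof}
Let $A$ be self-adjoint and $G_0\in\cL_2$. By the Birman--Entina theorem \cite[Section 6.1]{Ya}, for almost every $\lambda$ the function $G_0E_A((-\infty,\lambda))G_0^*$ is differentiable in $\cL_1$, and $G_0(A-\lambda-i\eps)^{-1}G_0^*$ converges in $\cL_2$. By Lemma \ref{lem_HS} this applies to $A=A_\pm$ and $G_0=GE_A(I)$, for any bounded open interval $I$. The remaining part of the sandwiched resolvent is analytic near $I$. So both $T(\lambda+i0)$ and $T_{b_+}(\lambda+i0)$ exist almost everywhere, and invertibility follows from \eqref{res}. Finally, $A_-$ has at most countably many eigenvalues.
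\end{proof}

Suppose that limiting absorption holds at zero, and let $P$ be the projection onto $\overline{\ran X}$. Since $X$ is compact, the operators
$$\widehat A_c=X^{-1}+PcP\quad\text{in }P\cK$$
are self-adjoint with compact resolvent, and $\ker\widehat A_c=\ker(1+Xc)$. We write $\sfl(c)=\sfl\{\widehat A_{sc}\}_{s\in[0,1]}$. The path in \eqref{main} is $\widehat A(t)=\widehat A_{b(t)}$, and its spectral flow is $\sfl(b_+)$. If $1+cT(i0)$ is invertible, we set
$$S(c)=1-2iY^{1/2}(1+cT(i0))^{-1}c\,Y^{1/2}.$$
This is the stationary form of the scattering matrix of the pair $(A_c,A_-)$ at energy zero \cite{Ya,Pu01}, and we take it as the definition.

\begin{lemma}\label{lem_S}
{\rm(i)} Let $1+cX$ be invertible. Then so is $1+c(X+irY)$ for each $r\in\R$. The operator $K(c)=Y^{1/2}(1+cX)^{-1}c\,Y^{1/2}\in\cL_1$ is self-adjoint, and $S(c)=\exp(-2i\arctan K(c))$.

{\rm(ii)} If $1+cT(i0)$ is invertible, then $S(c)$ is unitary and $\dim\ker(S(c)+1)=\dim\ker\widehat A_c$.
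\end{lemma}
\begin{proof}
(i). The operator $\beta=(1+cX)^{-1}c$ is self-adjoint, $1+c(X+irY)=(1+cX)(1+ir\beta Y)$, and $\beta Y$ has the same non-zero spectrum as $K=K(c)$. This gives invertibility, and $S(c)=1-2i(1+iK)^{-1}K=(1-iK)(1+iK)^{-1}$.

(ii). The operator $S(c)$ is the limit as $s\to1$ of $S(sc)$, and (i) applies to $sc$ for $s\neq1$ near $1$. So $S(c)$ is unitary. The kernel of $S(c)+1$ has the same dimension as that of $1-i(1+cT(i0))^{-1}cY=(1+cT(i0))^{-1}(1+cX)$.
\end{proof}

\section{The Fredholm property from $C_0$ to $L^1$}\label{s_fred}

In this section we decide when $\sD$ is Fredholm. Hypothesis \ref{hyp}(iii) is not used, and $b(t)$ is allowed to have a jump. The pair of spaces is suggested by the theory of ordinary dichotomies \cite{Co}. No rate of convergence of $b(t)$ is required.

For continuous $u$ and locally integrable $h$, the equation $u'+A(t)u=h$ is understood weakly, that is, after pairing with each vector of $\dom A_-$. Let $\sD$ be the closed operator
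$$\sD u=u'+A(t)u,\qquad\dom\sD=\{u\in C_0(\R;\cH):u'+A(t)u\in L^1(\R;\cH)\}.$$
The operator $\sD^\dagger=-d/dt+A(t)$ is defined in the same way. We begin with constant coefficients.

\begin{lemma}\label{lem_green}
Let $A$ be self-adjoint, with $\ker A=0$ and $\|G(A-i\tau)^{-1}G^*\|\leq C_1$ for all real $\tau\neq0$. Put $g(t)=e^{-tA}E_A((0,\infty))$ for $t>0$ and $g(t)=-e^{-tA}E_A((-\infty,0))$ for $t<0$. Let $h=f+G^*\varphi$ with $f\in L^1(\R;\cH)$ and $\varphi\in L^2(\R;\cK)$. Then the weak integral $\bsR h=g*h$ is the only bounded solution of $u'+Au=h$. It lies in $C_0(\R;\cH)$, and
$$\|\bsR h\|_{L^\infty}+\|G\bsR h\|_{L^2}\leq C(\|f\|_{L^1}+\|\varphi\|_{L^2}).$$
The operator $G\bsR G^*$ is the Fourier multiplier with symbol $G(A-i\tau)^{-1}G^*$.
\end{lemma}
\begin{proof}
We use the square function argument of Le Merdy \cite{LM}. Since $GE_A([-r,r])G^*\leq2r\Im G(A-ir)^{-1}G^*\leq2C_1r$, we have for $t>0$
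$$\big\||A|^{-1/4}e^{-t|A|/2}G^*\big\|^2\leq2C_1\int_0^\infty r^{-1/2}e^{-tr}dr=2C_1(\pi/t)^{1/2}.$$
Hence, for $x\in\cH$,
$$\int_0^\infty\|Ge^{-t|A|}x\|^2dt\leq2C_1\int_0^\infty\Big(\frac\pi t\Big)^{1/2}\big\||A|^{1/4}e^{-t|A|/2}x\big\|^2dt=2\pi C_1\|x\|^2.$$
Thus $\|Gg(\cdot)x\|_{L^2}\leq C\|x\|$. By the inequalities of Minkowski and Cauchy--Schwarz, $G\bsR:L^1\to L^2$ and $\bsR G^*:L^2\to L^\infty$ are bounded. So is $\bsR:L^1\to L^\infty$.

The function $g$ vanishes strongly at infinity, and its jump at $0$ is $1$. So for $h\in C_c(\R;\cH)$ the function $\bsR h$ is a solution and lies in $C_0$. The general case follows by density. If $u$ is a bounded solution with $h=0$, then $E_A(I)u(t)=e^{-tA}E_A(I)u(0)$ for bounded $I$, which forces $u=0$.

Finally let $E_\eta=1-E_A([-\eta,\eta])$. The kernel $g(t)E_\eta$ is integrable, with Fourier transform $(A-i\tau)^{-1}E_\eta$. Letting $\eta\downarrow0$ proves the last assertion on Schwartz functions $\varphi$ with $\hat\varphi=0$ near $0$. These are dense, so it holds on $L^2$, and the remaining estimate follows.
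\end{proof}

Let zero be a regular point. By \eqref{res}, $T_{b_+}(i\tau)$ is bounded and has limits at $\tau=0\pm$. In particular $G$ vanishes on $\ker A_+$, so $\ker A_+\subset\ker A_-=0$. Thus Lemma \ref{lem_green} applies to both asymptotes. We denote the resulting operators by $\bsR_\pm$ and $\bsT_\pm=G\bsR_\pm G^*$.

\begin{lemma}\label{lem_apriori}
Let zero be a regular point and let $\varphi\in L^2(\R;\cK)$.
\begin{enumerate}
\item If $u$ is bounded and $u'+A(t)u=f+G^*\varphi$ with $f\in L^1$, then
$$\|Gu\|_{L^2}\leq C(\|u\|_{L^\infty}+\|f\|_{L^1}+\|\varphi\|_{L^2}).$$
\item There are $w\in C_0$ and $f\in L^1$ such that $w'+A(t)w=f+G^*\varphi$ and $\|w\|_{L^\infty}+\|f\|_{L^1}\leq C\|\varphi\|_{L^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_\pm$ be multiplication by $b(t)-b_\pm$ for $\pm t>t_0$, and by zero elsewhere. We have $p_n\bsT_\pm p_n\to\bsT_\pm$ in norm, and $\|(b(t)-b_\pm)p_n\|\to0$ as $t\to\pm\infty$. So we can fix $t_0>0$ such that $\beta_\pm\bsT_\pm$ and $\bsT_\pm\beta_\pm$ have norm at most $1/2$.

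(i). Let $\chi\in C_c^\infty(\{\pm t>t_0\})$ satisfy $0\leq\chi\leq1$ and $\|\chi'\|_{L^1}\leq2$. Then
$$(\chi u)'+A_\pm\chi u=\chi f+\chi'u+G^*(\chi\varphi-\beta_\pm G\chi u).$$
Lemma \ref{lem_green} gives $(1+\bsT_\pm\beta_\pm)G\chi u=G\bsR_\pm(\chi f+\chi'u+G^*\chi\varphi)$. This bounds $\|G\chi u\|_{L^2}$ as required, independently of $\chi$. On $[-t_0,t_0]$ the bound is trivial.

(ii). The functions $w_\pm=\bsR_\pm G^*(1+\beta_\pm\bsT_\pm)^{-1}\varphi$ solve $w_\pm'+A(t)w_\pm=G^*\varphi$ for $\pm t>t_0$. Choose smooth $\chi_\pm$ supported in $\{\pm t>t_0\}$ and equal to $1$ for $\pm t>t_0+1$. Then $w=\chi_+w_++\chi_-w_-$ and $f=\chi_+'w_++\chi_-'w_--(1-\chi_+-\chi_-)G^*\varphi$ have the stated properties.
\end{proof}

We write $\bsW(cT)$ for the Wiener--Hopf operator with symbol $\tau\mapsto cT(i\tau)$. On the inserted segment of $\Gamma$ the extended symbol is $c(X+irY)$, $-1\leq r\leq1$. By \eqref{res} and Lemma \ref{lem_S}(i), the conditions of Proposition \ref{prop_WH} hold for this symbol if and only if $1+cX$ is invertible.

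\begin{theorem}\label{thm_fred}
Let zero be a regular point. Then $\sD$ is Fredholm if and only if $1+b_+X$ is invertible. In that case
$$\ind(\sD)=\dim\ker\sD-\dim\ker\sD^\dagger=\ind(1+\bsW(b_+T)).$$
\end{theorem}
\begin{proof}
Let $\bsb$ be multiplication by $b(t)$, and put $\bsF=1+\bsb\bsT_-$ in $L^2(\R;\cK)$.

\emph{Step 1.} Let $\Pi$ be the projection onto $L^2(\R_+;\cK)$. The operator $(\bsb-b_+\Pi)\bsT_-$ is the norm limit of $(\bsb-b_+\Pi)p_n\cdot p_n\bsT_-p_n$. This is the product of a multiplication operator and a Fourier multiplier, whose symbols are bounded, have bounded rank, and vanish in norm at infinity. Truncating both symbols gives Hilbert--Schmidt approximations, so the operator is compact. Moreover $1+b_+\Pi\bsT_-$ is triangular, with diagonal entries $1$ and $1+\bsW(b_+T)$. Hence, if $1+b_+X$ is invertible, $\bsF$ is Fredholm and has the index of $1+\bsW(b_+T)$. Otherwise $\bsF$ has non-closed range or infinite-dimensional kernel.

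\emph{Step 2.} Let $\sD u=f$. By Lemma \ref{lem_apriori}(i), $\varphi=\bsb Gu$ lies in $L^2$. By Lemma \ref{lem_green},
\begin{equation}\label{BS}
u=\bsR_-(f-G^*\varphi),\qquad\bsF\varphi=\Lambda f,\qquad\text{where }\Lambda=\bsb G\bsR_-:L^1\to L^2.
\end{equation}
Conversely, if $\bsF\varphi=\Lambda f$ and $u$ is defined by \eqref{BS}, then $\bsb Gu=\varphi$ and $\sD u=f$. So $\ker\sD\cong\ker\bsF$ and $\ran\sD=\Lambda^{-1}(\ran\bsF)$. The same argument, with $g(-t)$ in place of $g(t)$, gives $\ker\sD^\dagger\cong\ker(1+\bsb\bsT_-^*)\cong\ker\bsF^*$.

Suppose that $\bsF$ is Fredholm. For $\varphi\in L^1\cap L^2$ we have $\varphi=\bsF\varphi-\Lambda G^*\varphi$. So $\ran\bsF+\ran\Lambda$ is dense. It contains a closed subspace of finite codimension, and hence is all of $L^2$. Therefore $\ran\sD$ is closed and $\Lambda$ induces an isomorphism $L^1/\ran\sD\to L^2/\ran\bsF$. This proves sufficiency and the index formula.

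\emph{Step 3.} Suppose that $\sD$ is Fredholm but $1+b_+X$ is not invertible. By Step 1 there are unit vectors $\varphi_n\to0$ weakly with $\|\bsF\varphi_n\|_{L^2}\to0$. The functions $u_n=-\bsR_-G^*\varphi_n$ tend weakly to zero in $C_0$ and solve $u_n'+A(t)u_n=-G^*\bsF\varphi_n$. Lemma \ref{lem_apriori}(ii) provides $w_n\to0$ in $C_0$ with $\sD(u_n+w_n)\to0$ in $L^1$. Since $\sD$ has closed range, the distance from $u_n$ to $\ker\sD$ tends to zero. Since $\ker\sD$ is finite-dimensional, $u_n\to0$ in $C_0$. Now Lemma \ref{lem_apriori}(i) gives $Gu_n\to0$ in $L^2$. Thus $\varphi_n=\bsF\varphi_n+\bsb Gu_n\to0$ in norm, a contradiction.
\end{proof}

\section{The index theorem}\label{s_index}

We now compute the index of $1+\bsW(cT)$ in two ways. The first gives the spectral flow, and the second the Witten index.

\begin{proposition}\label{prop_sf}
If limiting absorption holds at zero and $1+cX$ is invertible, then $\ind(1+\bsW(cT))=\sfl(c)$.
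\end{proposition}
\begin{proof}
Let $\widehat T(z)=X(1-zX)^{-1}=P(X^{-1}-z)^{-1}P$. For $0\leq s\leq1$, the function $(1-s)T+s\widehat T$ is a sandwiched resolvent of $A_-\oplus X^{-1}$, with boundary value $X+i(1-s)Y$. As in \eqref{res} and Lemma \ref{lem_S}(i), the symbols $1+c((1-s)T+s\widehat T)$ are invertible on $\Gamma$. So we may replace $T$ by $\widehat T$.

Choose the $p_n$ to commute with $X$, and put $c_n=p_ncp_n$. Then $(c-c_n)\widehat T(i\tau)\to0$ in norm, uniformly in $\tau\in\R$. For large $n$, neither the index nor the spectral flow changes along the segment from $c$ to $c_n$. Taking determinants in the finite-dimensional space $Pp_n\cK$, we have
$$\det(1+c_n\widehat T(i\tau))=\det(\widehat A_{c_n}-i\tau)/\det(\widehat A_0-i\tau).$$
As $\tau$ runs through $\R$, the argument of $\lambda-i\tau$ changes by $-\pi\sgn\lambda$. So the winding number is $-\sfl(c_n)$, and Proposition \ref{prop_WH} completes the proof.
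\end{proof}

\begin{proposition}\label{prop_W}
If limiting absorption holds at zero and $1+cX$ is invertible, then
$$\lim_{t\to\infty}\omega_t(c,0)=\sfl(c)+\frac1\pi\tr\arctan K(c).$$
\end{proposition}
\begin{proof}
First let $c$ have finite rank, and let $\alpha$ be as in Lemma \ref{lem_krein} with $A=A_-$. The function $\det(1+cT(i\tau))$ has non-zero limits at $\tau=0\pm$, and it is conjugated when $\tau$ changes sign. So $\alpha(0+)$ exists, and each of the two half-lines contributes $-\alpha(0+)$ to the change of argument along $\Gamma$. On the inserted segment the determinant is $\det(1+cX)\det(1+irK(c))$, which contributes $2\tr\arctan K(c)$. Propositions \ref{prop_WH} and \ref{prop_sf} give
$$\pi\sfl(c)=\alpha(0+)-\tr\arctan K(c).$$
The assertion follows from \eqref{erf} and Lemma \ref{lem_krein}.

In general put $c_n=p_ncp_n$ and $q_n=1-p_n$. For large $n$, the operator $1+c_nX$ is invertible and $\sfl(c_n)=\sfl(c)$. Also $K(c_n)\to K(c)$ in $\cL_1$. By \eqref{add} it remains to prove that
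\begin{equation}\label{tail}
\lim_{n\to\infty}\limsup_{t\to\infty}|\omega_t(c,c_n)|=0.
\end{equation}
Write $t=\eps^{-2}$, let $a$ range over the segment from $c_n$ to $c$, and put $Z=\eps^{-1/2}Ge^{-A_a^2/(2\eps^2)}$. Since $c-c_n=q_nc+p_ncq_n$,
\begin{equation}\label{tail2}
|\omega_t(c,c_n)|\leq2\|c\|\sup_a\|Z\|_2\|q_nZ\|_2.
\end{equation}
For large $n$ the operators $(1+T(i\eps)a)^{-1}$ are bounded uniformly in $n$, $a$ and $\eps$, because $T(i\eps)(c-c_n)\to0$ uniformly in $\eps$. All estimates below are uniform in $a$.

Let $\Phi=E_{A_a}([-\frac12,\frac12])$ and $E'=1-E([-1,1])$. By Lemma \ref{lem_HS}, $\|G\Phi\|_2\leq C$ and $\|Z(1-\Phi)\|_2\to0$ as $\eps\downarrow0$. Next,
$$E'\Phi=(A_-^{-1}E')(E'\Phi)(A_a\Phi)-(A_-^{-1}E')G^*aG\Phi,$$
with $\|A_-^{-1}E'\|\leq1$ and $\|A_a\Phi\|\leq\frac12$. Iterating this identity gives $\|E'\Phi\|_2\leq C$. Since $e^{-x^2/2}\leq|x-i|^{-1}$, we have $Z=\eps^{1/2}G(A_a-i\eps)^{-1}\Theta$ for a contraction $\Theta$ commuting with $\Phi$. Hence, by \eqref{res},
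$$Z\Phi=(1+T(i\eps)a)^{-1}\big(U_\eps+\eps^{1/2}G(A_--i\eps)^{-1}E'\big)\Phi\Theta,$$
and the second summand contributes $O(\eps^{1/2})$ in $\cL_2$. We now use \eqref{U} and the identity $q_n(1+Ta)^{-1}=q_n-q_nTa(1+Ta)^{-1}$ to obtain
$$\limsup_{\eps\downarrow0}\sup_a\|Z\|_2\leq C,\qquad
\limsup_{\eps\downarrow0}\sup_a\|q_nZ\|_2\leq(\tr q_nY)^{1/2}+C\|q_nT(i0)\|,$$
with $C$ independent of $n$. The last bound tends to zero as $n\to\infty$, so \eqref{tail2} gives \eqref{tail}.
\end{proof}

When $1+cX$ is not invertible we use the following perturbation. Let $Q$ be the projection onto $\cN=\ker\widehat A_c$, let $h=\dim\cN$, and put $c_\delta=c-\delta Q$ for $\delta>0$. Then $\widehat A_{c_\delta}=\widehat A_c-\delta Q$ is invertible, and
\begin{equation}\label{delta}
\sfl(c_\delta)=\sfl(c)-\frac h2,\qquad X_\delta:=(1+Xc_\delta)^{-1}X=\widehat A_{c_\delta}^{-1}P=X'-\delta^{-1}Q,
\end{equation}
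where $X'$ is independent of $\delta$ and vanishes on $\cN$.

We set $\Log e^{i\vartheta}=i\vartheta$ for $|\vartheta|<\pi$ and $\Log(-1)=0$. The main result of the paper is the following.

\begin{theorem}[The index theorem]\label{thm_main}
Assume Hypothesis \ref{hyp} and let zero be a regular point. Put $S=S(b_+)$ and $P_\pm=E_{A_\pm}((-\infty,0))$.
\begin{enumerate}
\item The Witten index exists, and $W_s(\DA)=\sfl(b_+)-(2\pi i)^{-1}\tr\Log S$.
\item The operator $\sD$ is Fredholm if and only if $-1\notin\sigma(S)$. In that case
\begin{align*}
W_s(\DA)+\frac1{2\pi i}\tr\Log S&=\ind(\sD)=\dim\ker\sD-\dim\ker\sD^\dagger=\sfl(b_+)\\
&=\dim(\ran P_-\cap\ker P_+)-\dim(\ker P_-\cap\ran P_+).
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
(i). Put $c=b_+$. If $h=0$, we apply Proposition \ref{prop_W} and Lemma \ref{lem_S}(i). Let $h>0$. The function $T_c(i\eps)$ is bounded and converges as $\eps\downarrow0$. So for small $\delta$, Lemma \ref{lem_krein} with $A=A_c$ shows that $\lim_t\omega_t(c_\delta,c)$ exists and is $O(\delta)$. By \eqref{add}, \eqref{delta} and Proposition \ref{prop_W}, the Witten index exists and
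$$W_s(\DA)=\sfl(c)-\frac h2-\frac1{2\pi i}\tr\Log S(c_\delta)+O(\delta).$$
As $\delta\downarrow0$ we have $S(c_\delta)-S\to0$ in $\cL_1$. By Lemma \ref{lem_S}(ii), exactly $h$ eigenvalues of $S(c_\delta)$ tend to $-1$. By \eqref{delta}, the operators $K(c_\delta)=Y^{1/2}(c_\delta-c_\delta X_\delta c_\delta)Y^{1/2}$ are uniformly bounded below. So the corresponding eigenvalues of $K(c_\delta)$ tend to $+\infty$. Therefore $\tr\Log S(c_\delta)\to\tr\Log S-i\pi h$, which proves (i).

(ii). Everything except the last equality follows from (i), Lemma \ref{lem_S}(ii), Theorem \ref{thm_fred} and Proposition \ref{prop_sf}. These last two results also apply to the path which equals $A_\pm$ for $\pm t>0$. For that path, $u\mapsto u(0)$ identifies $\ker\sD$ with $\ran P_-\cap\ker P_+$, and $\ker\sD^\dagger$ with $\ker P_-\cap\ran P_+$.
\end{proof}

Propositions \ref{prop_fact} and \ref{prop_ae} now give the following.

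\begin{corollary}\label{cor_ae}
Under \cite[Hypothesis 5.1]{CLPS} alone, the conclusions of Theorem \ref{thm_main} hold for the path $A(t)-\lambda$, for almost every $\lambda\in\R$.
\end{corollary}

\begin{remark}
Let $A_-=-i\,d/dx$ in $L^2(\R)$ and let $B_+=V$ be a real Schwartz function, with $G=|V|^{1/2}$. Then $b_+T(i0)$ is a Volterra operator, zero is a regular point, and $Y$ has rank one. Here $W_s(\DA)=(2\pi)^{-1}\int V$ by \cite{CGLPSZ}. So $\sD$ is Fredholm unless this number lies in $\frac12+\Z$, and $\ind(\sD)$ is then the nearest integer. \hfill$\diamond$
\end{remark}

\section{Quantisation of the Witten index}\label{s_quant}

If $Y\neq0$, Proposition \ref{prop_W} shows that small rank one perturbations already produce an interval of values of the Witten index. In this section we treat the opposite situation. We impose a condition on $A_-$ and $G$ only, and we no longer assume that zero is a regular point.

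\begin{hypothesis}\label{hyp_Q}
Assume that $\ker A_-=0$ and that, as $r\downarrow0$,
$$\tr\big(GE([-r,r])G^*\big)=O(r^2),\qquad\big\langle\sgn(A_-)E([-r,r])G^*\varphi,G^*\varphi\big\rangle=o(r^2)$$
for each $\varphi\in\cK$.
\end{hypothesis}

Since $G$ is bounded, we then have $\|GE([-r,r])G^*\|\leq C\min(r,1)^2$ for all $r>0$. So for every decreasing function $k\geq0$ on $(0,\infty)$,
\begin{equation}\label{k}
\|Gk(|A_-|)G^*\|\leq 2C\int_0^1k(r)\,r\,dr.
\end{equation}
In particular $|A_-|^{-1/2}G^*$ is bounded, and $GA_-^{-1}G^*$ is well defined.

\begin{lemma}\label{lem_thr}
Under Hypothesis \ref{hyp_Q}, limiting absorption holds at zero, with $X=GA_-^{-1}G^*$ and $Y=0$. The difference $\Delta_\eps=T(i\eps)-X$ satisfies $\|\Delta_\eps\|=O(\eps|\log\eps|)$ and $\Re\langle\Delta_\eps\varphi,\varphi\rangle=o(\eps)$ for each $\varphi\in\cK$.
\end{lemma}
\begin{proof}
The norm bound follows from \eqref{k} with $k(r)=\eps r^{-1}(r^2+\eps^2)^{-1/2}$, and $\eps^{-1}GE([-\eps,\eps])G^*\to0$ in $\cL_1$. Let $\sigma(r)$ be the inner product in Hypothesis \ref{hyp_Q}. Integration by parts gives
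$$\Re\langle\Delta_\eps\varphi,\varphi\rangle=-\int_0^\infty\frac{\eps^2\,d\sigma(r)}{r(r^2+\eps^2)}=-\eps\int_0^\infty\frac{3x^2+1}{(x^2+1)^2}\,\frac{\sigma(\eps x)}{(\eps x)^2}\,dx.$$
The last integral tends to zero by dominated convergence.
\end{proof}

\begin{proposition}\label{prop_quant}
Assume Hypotheses \ref{hyp}{\rm(i)} and \ref{hyp_Q}. Then $\omega_t(c,0)\to\sfl(c)$ as $t\to\infty$, for every bounded self-adjoint $c$.
\end{proposition}
\begin{proof}
We use \eqref{delta} with $\delta=1$, so that $c_1=c-Q$. By Proposition \ref{prop_W} and \eqref{add}, it suffices to show that $\omega_t(c,c_1)\to h/2$. We apply Lemma \ref{lem_krein} to $A_{c_1}$ and $Q$. Since $T_{c_1}(i0)=X_1$ equals $-1$ on $\cN$, the relevant determinant is that of
$$M(\eps)=\big(1+QT_{c_1}(i\eps)\big)\big|_{\cN}=Q\big(T_{c_1}(i\eps)-X_1\big)\big|_{\cN}.$$
Put $L=(1+c_1X)^{-1}$ and let $\psi\in\cN$ be a unit vector. Then $X_1\psi=XL\psi=-\psi$. Both $X_1$ and $X$ vanish on $\ker G^*$, so $G^*\psi\neq0$ and $G^*L\psi\neq0$. The first fact gives $\Im M(\eps)>0$. Since $M(\infty)=1$, the argument $\alpha(\eps)$ is the sum of the arguments, taken in $(0,\pi)$, of the $h$ eigenvalues of $M(\eps)$.

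By \eqref{res},
$$T_{c_1}(i\eps)-X_1=(1+T(i\eps)c_1)^{-1}\Delta_\eps L=L^*\Delta_\eps L+O(\|\Delta_\eps\|^2).$$
Since $\cN$ is finite-dimensional, Lemma \ref{lem_thr} gives, uniformly in $\psi$,
$$\langle M(\eps)\psi,\psi\rangle=i\eps\|(A_--i\eps)^{-1}G^*L\psi\|^2+o(\eps).$$
For $\eps\leq1$ the norm on the right is at least $\|(A_--i)^{-1}G^*L\psi\|$, which has a positive lower bound. So the argument of each eigenvalue tends to $\pi/2$, and $\alpha(0+)=\pi h/2$.
\end{proof}

\begin{theorem}\label{thm_quant}
Assume Hypotheses \ref{hyp} and \ref{hyp_Q}, and let $h=\dim\ker(1+Xb_+)$. Then the Witten index exists and
$$W_s(\DA)=\sfl(b_+)\in\frac h2+\Z.$$
If $h=0$, then the kernels of $\DA$ and $\DA^*$ in $L^2(\R;\cH)$ are finite-dimensional, and $W_s(\DA)=\dim\ker\DA-\dim\ker\DA^*$.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{prop_quant}. Let $h=0$. Then zero is a regular point and $S=1$. By Theorem \ref{thm_main} it suffices to prove that $\ker\sD=\ker\DA$ and $\ker\sD^\dagger=\ker\DA^*$. The two proofs are the same, and we give the first. One inclusion holds because $W^{1,2}(\R;\cH)\subset C_0(\R;\cH)$.

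Write $\langle t\rangle=1+|t|$, and let $g$ be the kernel of $\bsR_-$. By \eqref{k},
$$\|Gg(t)G^*\|\leq C\langle t\rangle^{-2},\qquad\|g(t)G^*\|\leq C\langle t\rangle^{-1}.$$
Let $\bsF$ be the Fredholm operator from the proof of Theorem \ref{thm_fred}, and put $\bsF_\eta=\langle t\rangle^\eta\bsF\langle t\rangle^{-\eta}$. Young's inequality gives $\|\bsF_\eta-\bsF\|\leq C\int\langle t\rangle^{-2}(\langle t\rangle^\eta-1)\,dt$. So $\bsF_\eta$ is Fredholm with the same index for small $\eta>0$. Multiplication by $\langle t\rangle^{-\eta}$ embeds $\ker\bsF_\eta$ into $\ker\bsF$, and $\ker\bsF^*$ into $\ker\bsF_\eta^*$. Equality of the indices forces both maps to be onto.

Hence each $\varphi\in\ker\bsF$ satisfies $\langle t\rangle^\eta\varphi\in L^2$, and so $\varphi\in L^q$ for some $q\in(1,2)$. By \eqref{BS} and Young's inequality, each $u=-\bsR_-G^*\varphi\in\ker\sD$ lies in $L^2$. Then also $u'+A_-u\in L^2$, and the Fourier transform shows that $u',A_-u\in L^2$. Thus $u\in\ker\DA$.
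\end{proof}

\begin{remark}
Under these hypotheses the Witten index is a locally constant function of the endpoint $b_+$ as long as $h=0$. If $h>0$, or if $-1\in\sigma(S)$ in Theorem \ref{thm_main}, we compute the Witten index but make no claim about kernels. \hfill$\diamond$
\end{remark}

\section{The massless Dirac operator in $\R^d$ and on manifolds}\label{s_ex}

In this section we evaluate the Witten index in the main example of \cite{CLPS,CGLNSZ}, and then consider complete manifolds.

Let $d\geq2$. Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian $n\times n$ matrices with $\gamma_j^2=1$, and let $D=-i\sum_j\gamma_j\partial/\partial x_j$ act in $\cH=L^2(\R^d;\mathbb C^n)$. Let $V$ be a Hermitian matrix function with entries in $l_1(L^2)\cap W^{4d,\infty}$. The first space consists of the functions whose $L^2$-norms on the unit lattice cubes are summable, so $V$ is integrable. Let $\theta\in C_b^\infty(\R)$ be positive, with $\theta'\in L^1$, $\theta(-\infty)=0$ and $\theta(\infty)=1$. We consider
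$$A(t)=D+\theta(t)V.$$
This path satisfies \cite[Hypothesis 5.1]{CLPS} by \cite[Theorem 8.4]{CLPS}, whose proof does not depend on $n$. So Hypothesis \ref{hyp} holds with $\cK=\cH$, $G=|V|^{1/2}$, $b(t)=\theta(t)\sgn V$ and $N>d/2$.

By a \emph{zero mode} we mean a solution of $(D+V)u=0$ in the homogeneous Sobolev space $\dot H^{1/2}(\R^d;\mathbb C^n)$. It need not be square integrable.

\begin{theorem}\label{thm_dirac}
The space of zero modes has finite dimension $h$. The Witten index exists, and $W_s(\DA)=\sfl(\sgn V)\in\frac h2+\Z$, where the spectral flow is formed with $X=|V|^{1/2}D^{-1}|V|^{1/2}$. If $h=0$, then \eqref{L2} holds.
\end{theorem}
\begin{proof}
We have $\tr(GE([-r,r])G^*)=Cr^d\int\tr|V|$, which gives Hypothesis \ref{hyp_Q} for $d\geq3$. For $d=2$, the inner product in that hypothesis is a constant multiple of
$$\int_{|\xi|\leq r}|\xi|^{-1}\big\langle(\gamma\cdot\xi)\hat f(\xi),\hat f(\xi)\big\rangle\,d\xi,\qquad f=G^*\varphi\in L^1.$$
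This is $o(r^2)$, because $\hat f$ is continuous and $\gamma\cdot\xi$ is odd. So Theorem \ref{thm_quant} applies. By \eqref{k}, $G$ is bounded from $\dot H^{1/2}$ to $L^2$. Since $D:\dot H^{1/2}\to\dot H^{-1/2}$ is an isomorphism, $u\mapsto Gu$ maps the zero modes bijectively onto $\ker(1+Xb_+)$, with inverse $\psi\mapsto-D^{-1}G^*b_+\psi$.
\end{proof}

For $V\geq0$, for example, $W_s(\DA)$ is the number of eigenvalues of $X$ below $-1$, plus half the multiplicity of $-1$.

We next use the conformal covariance of the Dirac operator \cite{Hi}, which has been applied to zero modes in, for example, \cite{ES}. Let $\Omega=2/(1+|x|^2)$, so that $\Omega^2dx^2$ is the round metric of $S^d$ in stereographic coordinates. Let $D_{S^d}$ be the Dirac operator of $S^d$ associated with the Clifford module $\mathbb C^n$. Its Hilbert space can be identified unitarily with $\cH$ in such a way that $D_{S^d}=\Omega^{-1/2}D\Omega^{-1/2}$ away from the pole, and smooth sections become functions of size $O(\Omega^{d/2})$. The eigenvalues of $D_{S^d}$ are $\pm(d/2+k)$, $k\geq0$, each with multiplicity $n\binom{k+d-1}{k}$ \cite{Ba}.

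\begin{theorem}\label{thm_sphere}
Suppose in addition that $\widetilde V=\Omega^{-1}V$ is bounded. Then
$$W_s(\DA)=\sfl\{D_{S^d}+s\widetilde V\}_{s\in[0,1]}.$$
\end{theorem}
\begin{proof}
For $f\in C_c^\infty$, the functions $D^{-1}f$ and $\Omega^{-1/2}D_{S^d}^{-1}\Omega^{-1/2}f$ both solve $Du=f$ and vanish at infinity. By Liouville's theorem they agree. Hence
$$\langle D^{-1}f,f\rangle=\langle D_{S^d}^{-1}\Omega^{-1/2}f,\Omega^{-1/2}f\rangle.$$
By continuity this extends to all $f\in L^1$ with $\Omega^{-1/2}f\in L^2$, and in particular to $f=G^*\varphi$. So the bounded operator $\widetilde G=G\Omega^{-1/2}$ satisfies $\widetilde GD_{S^d}^{-1}\widetilde G^*=X$ and $\widetilde G^*b_+\widetilde G=\widetilde V$.

The pair $(D_{S^d},\widetilde G)$ satisfies Hypotheses \ref{hyp}(i) and \ref{hyp_Q}, and it has the same operator $X$ as $(D,G)$. Let $\widetilde\omega_t$ denote $\omega_t(b_+,0)$ for this pair. By Proposition \ref{prop_quant}, $\widetilde\omega_t\to\sfl(b_+)=W_s(\DA)$. On the other hand, let $\lambda_j(s)$ be the eigenvalues of $D_{S^d}+s\widetilde V$. First order perturbation theory gives
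\begin{equation}\label{sum}
\widetilde\omega_t=\tfrac12\sum_j\big(\erf(t^{1/2}\lambda_j(1))-\erf(t^{1/2}\lambda_j(0))\big).
\end{equation}
Since $|\lambda_j(1)-\lambda_j(0)|\leq\|\widetilde V\|$, this tends to the spectral flow by dominated convergence.
\end{proof}

\begin{corollary}
Consider smooth compactly supported potentials in $\R^d$, $d\geq2$.
\begin{enumerate}
\item We have $W_s(\DA)=\frac12\eta(D_{S^d}+\widetilde V)+a(V)$, where $\eta$ is the eta invariant and $a(V)$ is the integral over $S^d$ of a local density. For even $d$, $a(V)=0$.
\item Let $m\geq0$ be an integer and $m<\kappa-d/2<m+1$. Let $\chi\in C_c^\infty(\R^d)$ be non-negative and equal to $1$ near $0$. For $V=\pm\kappa\,\Omega(x)\chi(x/R)$ with $R$ large, $W_s(\DA)=\pm n\binom{m+d}{d}$.
\item The set of values of $W_s(\DA)$ is $\frac12\Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i). The spectrum of $D_{S^d}$ is symmetric, so \eqref{sum} gives
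$$W_s(\DA)=\widetilde\omega_t+\tfrac12\sum_j\sgn\lambda_j(1)\,\big(1-\erf(t^{1/2}|\lambda_j(1)|)\big),\qquad t>0.$$
We take constant terms as $t\downarrow0$. By \cite[Part I, Section 2]{APS}, that of the sum is the eta invariant. The heat expansion \cite{Gi} gives $\widetilde\omega_t\sim\sum_{k\geq0}a_kt^{k-(d-1)/2}$, where each $a_k$ is the integral of a local density. For even $d$ this has no constant term.

(ii). As $R\to\infty$, we have $\widetilde V\to\pm\kappa$ strongly, so $(\widetilde V\mp\kappa)(D_{S^d}\pm\kappa)^{-1}\to0$ in norm. For large $R$ the spectral flow is therefore that of $D_{S^d}\pm s\kappa$, namely $\pm n\sum_{k=0}^m\binom{k+d-1}k$.

(iii). Consider the segments from $0$ to the potentials in (ii). Along each of them the Witten index is a monotone step function. At a jump, with value $W$ and an $h$-dimensional kernel $\cN$ of $D_{S^d}+\widetilde V$, its one-sided limits lie in $[W-h/2,W+h/2]$. It suffices to attain every point of $\frac12\Z$ in this interval.

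The elements of $\cN$ are smooth. Choose functionals $\ell_k(u)=\langle u(x_k),e_k\rangle$, with $x_k\in\R^d$ and $e_k\in\mathbb C^n$, which form a basis of the dual of $\cN$. Choose potentials $V_k\in C_c^\infty$, concentrated near $x_k$, such that the form $\langle\widetilde V_ku,u\rangle$ on $\cN$ is close to $|\ell_k(u)|^2$. For the potential $V+\eps\sum_k\sigma_kV_k$, the $h$ eigenvalues near zero are $\eps\mu_j+O(\eps^2)$, where the $\mu_j$ are the eigenvalues of a form close to $\sum_k\sigma_k|\ell_k|^2$. For small $\eps>0$ and $\sigma_k=\pm1$, the Witten index is therefore $W+\frac12\sum_k\sigma_k$. If one $\sigma_k$ moves from $-1$ to $1$, then $h-1$ of these eigenvalues stay away from zero and the remaining one changes sign. Where it vanishes, the intermediate value is attained.
\end{proof}

Finally, let $D$ be the Dirac operator of a complete connected spin manifold $M$ of dimension $d$. Let $V$ be a smooth, compactly supported Hermitian endomorphism of the spinor bundle, and let $A(t)=D+\theta(t)V$. Recall that $M$ is non-parabolic if its Laplacian has a positive Green function.

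\begin{theorem}
The conclusions of Theorem \ref{thm_main} hold for $A(t)-\lambda$, for almost every $\lambda$. If $M$ is non-parabolic and has non-negative scalar curvature, then the conclusions of Theorem \ref{thm_quant} hold for $A(t)$. In particular, $W_s(\DA)$ then exists and lies in $\frac12\Z$.
\end{theorem}
\begin{proof}
By local elliptic regularity, $V(D+i)^{-d-1}$ is trace class and $V$ preserves the domains of the powers of $D$. The $k$-fold commutator of $D^2$ with $V$ is a compactly supported differential operator of order at most $k$, so its product with $(1+D^2)^{-k/2}$ is bounded. By \cite[Proposition 5.6]{CLPS} these properties imply \cite[Hypothesis 5.1]{CLPS}, and Corollary \ref{cor_ae} applies.

For the second assertion take $G=\chi$, where $\chi\in C_c^\infty(M)$ is real and equals $1$ on the support of $V$, and $b(t)=\theta(t)V$. By the Lichnerowicz formula an $L^2$ harmonic spinor is parallel. A non-parabolic manifold has infinite volume, so $\ker D=0$. Let $k_t$ be the scalar heat kernel and $\mu(I)=\tr(\chi E(I)\chi)$. The Lichnerowicz formula and semigroup domination \cite{Gu} give $\tr(\chi e^{-tD^2}\chi)\leq C\int\chi^2k_t(x,x)\,dx$. Non-parabolicity means that $\int_1^\infty k_t(x,x)\,dt$ is finite \cite{Gr}, and this function of $x$ is locally bounded by the local Harnack inequality. Hence $\int\nu^{-2}e^{-\nu^2}d\mu(\nu)<\infty$. So $\mu([-r,r])=o(r^2)$, which implies Hypothesis \ref{hyp_Q}.
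\end{proof}

\end{document}
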